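# A short proof of the orbit method for the Baum–Connes conjecture over local function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Echterhoff, Li and Nest on the Baum–Connes conjecture for semidirect products $N\rtimes R$, where $N$ is unipotent over a local function field. The proof uses neither Kirillov theory nor a splitting of the assembly map. The only property of $N$ it needs is that $N$ is an increasing union of compact open subgroups. In particular, the restriction on the nilpotence length is unnecessary.

## 1. Introduction

Groups are locally compact and second countable, and coefficient C\*-algebras are separable. Compact spaces need not be Hausdorff. A group $R$ *satisfies BC for $B$* if the assembly map
$$\mu_B:K_*^{\rm top}(R;B)\to K_*(B\rtimes_rR)$$
is bijective.

### The known result

The main theorem of Echterhoff, Li and Nest is the following.

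**Theorem 1** ([ELN, Theorem 1 = Corollary 3.4]). *Let $k$ be a local field of characteristic $p>0$, and let $\mathfrak n$ be a finite-dimensional nilpotent Lie algebra over $k$ of nilpotence length less than $p$. Let $N$ be the group of $k$-points of the unipotent group $\exp(\mathfrak n)$. Let an exact group $R$ act continuously on $N$ by automorphisms, with locally closed orbits in $\widehat N$. If the stabilizer $R_\pi$ satisfies BC for $\mathcal K(H_\pi)$ for every $\pi\in\widehat N$, then $N\rtimes R$ satisfies BC for $\mathbb C$.*

Their proof adapts the orbit method of Chabert, Echterhoff and Nest [CE, CEN]. It is the simplest proof I know of, although I could not search the later literature. Besides Glimm's theorem on orbit spaces and the general permanence properties of BC, it has two substantial components.

1. **Kirillov theory in characteristic $p$** [Ho, EK]. This shows that $N$ is type I. An equivariant form of the homeomorphism $\mathfrak n^*/N\cong\widehat N$ then shows that the Hausdorff strata of $\widehat N/R$ are totally disconnected.
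2. **A theorem on continuous fields** [ELN, Proposition 2.4]. Its proof first splits the assembly map, using amenability at infinity of exact groups [BCL], Higson's argument [Hi] and Tu's theorem on amenable groupoids [Tu]. It then runs the proof of [CEN, Proposition 3.1] on the complementary summand.

### What is new

We replace the first component by two general facts about C\*-algebras (Lemmas 3 and 4). We replace the second by a direct gluing argument (Lemma 5). The remaining results we quote about BC and orbit spaces are all used in [ELN] too. The proof gives a stronger theorem.

**Theorem 2.** *Let $N$ be the union of an increasing sequence of compact open subgroups. Let an exact group $R$ act continuously on $N$ by automorphisms, with locally closed orbits in $\widehat N$. Then $C^*(N)$ is type I. If $R_\pi$ satisfies BC for $\mathcal K(H_\pi)$ for every $\pi\in\widehat N$, then $N\rtimes R$ satisfies BC for $\mathbb C$.*

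*Proof that Theorem 2 implies Theorem 1.* Let $N$ be the group of $k$-points of any unipotent group over a non-archimedean local field $k$. By Kolchin's theorem, $N$ is a closed subgroup of an upper unitriangular group $U_m(k)$. For $j\ge1$ put
$$L_j=\{u\in N:\ |u_{ab}|\le j^{\,b-a}\text{ for all }a<b\}.$$
These sets are compact and open, and they increase to $N$. They are subgroups by the ultrametric inequality and the formula $u^{-1}=\sum_{i<m}(1-u)^i$. ∎

Theorem 2 is proved in Sections 2–4. Section 5, which is not needed for it, shows that the same method proves the general orbit theorem [ELN, Theorem 2.3] under weaker hypotheses. The applications in [ELN] consist of checking the hypotheses of Theorem 1 for particular groups, and I do not repeat those checks.

The strategy of passing through invariant ideals to single orbits, and then inducing, comes from [CE, CEN]. Lemma 5 is the usual stalk criterion for an isomorphism of sheaves. A related patching argument occurs in [CEN, §3]. The observation behind Lemma 3 is folklore.

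## 2. Quoted results

Fix an exact group $R$ and write
$$\mathsf T(B)=K_*^{\rm top}(R;B),\qquad \mathsf K(B)=K_*(B\rtimes_rR).$$
These functors are additive and homotopy invariant, and $\mu:\mathsf T\to\mathsf K$ is natural. Call an $R$-algebra $B$ **good** if $\mu_B$ is bijective.

**(F1) Extensions** [CE, Propositions 4.1 and 4.2]. Both functors take short exact sequences of $R$-algebras to natural six-term exact sequences. If two terms of a short exact sequence are good, so is the third.

**(F2) Unions.** If $B=\overline{\bigcup B_n}$ for an increasing sequence of invariant C\*-subalgebras, then $\mathsf T(B)=\varinjlim\mathsf T(B_n)$ and $\mathsf K(B)=\varinjlim\mathsf K(B_n)$. For $\mathsf T$ this is [CE, Proposition 7.1]. For $\mathsf K$ it follows from continuity of K-theory. In particular, $B$ is good if every $B_n$ is.

**(F3) Induction** ([E] and [CE, Theorem 2.5]). Let $H\le R$ be closed and let $\operatorname{Prim}B\to R/H$ be continuous and equivariant. Let $D$ be the quotient of $B$ corresponding to the preimage of $eH$. Then $B\cong\operatorname{Ind}_H^RD$, and $B$ is good if $H$ satisfies BC for $D$.

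**(F4) Semidirect products** ([CEO, Theorem 2.1] with [HK]). If $N$ is amenable, then $N\rtimes R$ satisfies BC for $\mathbb C$ if and only if $C^*(N)$ is good.

A space is *almost Hausdorff* if every nonempty closed subset has a nonempty relatively open Hausdorff subset.

**(F5) Orbit spaces** [G, Theorem 1]. Let $X$ be a second countable, locally compact, almost Hausdorff $R$-space with locally closed orbits. Then $X/R$ is almost Hausdorff, and each map $R/R_x\to Rx$ is a homeomorphism. The stabilizers are closed, because points of $X$ are locally closed.

We also use textbook C\*-algebra theory [Di], including the following facts about a separable C\*-algebra $A$.

* $A$ is type I if and only if the image of every irreducible representation $\pi$ contains a nonzero compact operator, and hence all of $\mathcal K(H_\pi)$. In that case $\widehat A=\operatorname{Prim}A$ is second countable, locally compact and almost Hausdorff.
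* The pure states of $A$ form a Polish space in the weak\* topology [P, 4.3.2], and the GNS map from this space to $\widehat A$ is continuous.
* *Glimm's lemma* [BO, Lemma 1.4.11]: if $A\subseteq\mathcal B(H)$ is nondegenerate and contains no nonzero compact operator, then every state of $A$ is the weak\* limit of the vector states of some orthonormal sequence.

If $A$ is type I and carries an action $\alpha$ of $R$, then $R_\pi$ acts on $\mathcal K(H_\pi)\subseteq\pi(A)$ by $g\cdot\pi(a)=\pi(\alpha_g(a))$. This is the action meant in Theorems 1 and 2.

## 3. Three lemmas

**Lemma 3.** *If $N$ is an increasing union of compact open subgroups $L_j$, then $\widehat N$ has a basis of compact open sets.*

*Proof.* We have $C^*(N)=\overline{\bigcup C^*(L_j)}$, so every closed ideal $I$ is the closure of $\bigcup_j(I\cap C^*(L_j))$. By the Peter–Weyl theorem, $I\cap C^*(L_j)$ is a $c_0$-sum of matrix algebras. Thus $I$ is generated by its projections. It follows that the open sets
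$$\{\pi:\pi(e)\ne0\}=\{\pi:\|\pi(e)\|\ge1\},\qquad e\in C^*(N)\text{ a projection},$$
form a basis. Sets of the form on the right are compact in the spectrum of any C\*-algebra [Di, 3.3.7]. ∎

The next lemma shows that the type I property follows from the hypothesis on orbits. A reader who accepts that the group in Theorem 1 is type I can skip it.

**Lemma 4.** *Let $(A,\alpha)$ be an $R$-algebra. If all orbits in $\widehat A$ are locally closed, then $A$ is type I.*

*Proof.* Suppose that $\pi$ is irreducible and $\pi(A)$ contains no nonzero compact operator. Let $P$ be the set of pure states whose GNS representation lies in the orbit of $\pi$. Its elements are the states
$$\omega_{\xi,g}(a)=\langle\pi(\alpha_g(a))\xi,\xi\rangle,\qquad \|\xi\|=1,\ g\in R.$$
The set $P$ is locally closed in the pure state space, so it is a Baire space.

Let $\xi$ run through a countable dense set of unit vectors, and let $C$ run through a countable cover of $R$ by compact sets. The sets
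$$\{\omega_{\xi,g}:g\in C\}+\{f\in A^*:\|f\|\le\tfrac13\}$$
are weak\* compact and cover $P$. By Baire's theorem, one of them, say $F$, satisfies $\emptyset\neq W\cap P\subseteq F$ for some convex weak\* open set $W\subseteq A^*$.

Choose a state in $W\cap P$. It is a vector state of some $\rho=\pi\circ\alpha_g$. By Glimm's lemma for $\rho(A)$, there are two orthogonal unit vectors whose states lie in $W$. The average $\psi$ of these two states lies in $W$, and
$$\psi=\operatorname{Tr}(T\rho(\cdot))\quad\text{for a density matrix $T$ with }\|T\|=\tfrac12.$$
By Glimm's lemma again, $\psi$ is a limit of vector states of $\rho$. These eventually lie in $W\cap P$, so $\psi\in F$. Hence $\|\chi-\psi\|\le\frac13$ for some pure state $\chi$.

Disjoint states are at distance $2$, so $\chi$ is the vector state of $\rho$ given by some unit vector $\zeta$. By Kaplansky's density theorem, we may estimate $\|\chi-\psi\|$ by evaluating on the projection onto $\mathbb C\zeta$. This gives
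$$\|\chi-\psi\|\ge1-\langle T\zeta,\zeta\rangle\ge\tfrac12,$$
a contradiction. ∎

An *$R$-algebra over* a compact Hausdorff space $Y$ is an $R$-algebra $B$ with a continuous $R$-invariant map $q:\operatorname{Prim}B\to Y$. For closed $S\subseteq Y$, let $B_S$ be the quotient of $B$ with primitive spectrum $q^{-1}(S)$. The *fibres* are the algebras $B_y=B_{\{y\}}$. We write $x|_S$ for the image of a class $x$ under the map induced by restriction to $S$.

**Lemma 5.** *Let $Y$ be a compact Hausdorff space with a countable basis of clopen sets. An $R$-algebra $B$ over $Y$ with good fibres is good.*

*Proof.* Let $\mathsf H$ be either $\mathsf T$ or $\mathsf K$. It has two properties.

(a) For a finite clopen partition $Y=\bigsqcup V_i$ we have $B=\bigoplus B_{V_i}$, and so $\mathsf H(B)=\bigoplus\mathsf H(B_{V_i})$.

(b) If $(V_n)$ is a decreasing basis of clopen neighbourhoods of $y$, then $\mathsf H(B_y)=\varinjlim\mathsf H(B_{V_n})$. Indeed, the open sets $q^{-1}(Y\setminus V_n)$ increase to $q^{-1}(Y\setminus\{y\})$. So the kernels of $B\to B_{V_n}$ have dense union in the kernel of $B\to B_y$. Now apply (F1), (F2) and the five lemma.

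Note also that every open cover of $Y$ is refined by a finite clopen partition.

*Injectivity.* Suppose $\mu(x)=0$. Since the fibres are good, $x|_y=0$ for every $y$. By (b), $x$ vanishes on a clopen neighbourhood of each point. Refining these neighbourhoods to a partition and applying (a) gives $x=0$.

*Surjectivity.* Let $z\in\mathsf K(B)$ and $y\in Y$. Then $z|_y=\mu(x_y)$ for some $x_y\in\mathsf T(B_y)$. By (b) for $\mathsf T$, the class $x_y$ lifts to $x_V\in\mathsf T(B_V)$ for some clopen neighbourhood $V$ of $y$. By (b) for $\mathsf K$, we may shrink $V$ so that $\mu(x_V)=z|_V$. Refine these neighbourhoods to a partition and restrict the classes $x_V$ accordingly. By (a), they combine to a preimage of $z$. ∎

## 4. Proof of Theorem 2

Put $A=C^*(N)$. By Lemma 4, $A$ is type I, so (F5) applies to $\widehat N$. The group $N$ is amenable, being an increasing union of compact groups. By (F4), it suffices to show that $A$ is good.

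Let $Q=\widehat N/R$. The map $\widehat N\to Q$ is continuous and open. Hence $Q$ is second countable and, by Lemma 3, has a basis of compact open sets. For open $U\subseteq Q$, let $A(U)$ be the invariant ideal whose spectrum is the preimage of $U$.

Consider the open sets $U$ for which $A(U)$ is good. The empty set is one. By second countability, the union of a chain of such sets is the union of an increasing sequence of them, so it is another by (F2). Zorn's lemma gives a maximal such $U$. Suppose that $U\neq Q$.

By (F5), the closed set $Q\setminus U$ has a nonempty relatively open Hausdorff subset $Y$. Since $Q\setminus U$ inherits a basis of compact open sets, we may shrink $Y$ to be compact. Compact subsets of $Y$ are closed in $Y$, so $Y$ has a countable basis of clopen sets. The set $U\cup Y$ is open in $Q$, and
$$B=A(U\cup Y)/A(U)$$
is an $R$-algebra over $Y$.

The spectrum of a fibre $B_y$ is a single orbit $R\pi$, which is homeomorphic to $R/R_\pi$ by (F5). The quotient of $B_y$ at the closed point $\pi$ is simple and type I, so it is $\mathcal K(H_\pi)$. By hypothesis and (F3), $B_y$ is good.

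Lemma 5 now shows that $B$ is good, and (F1) shows that $A(U\cup Y)$ is good. This contradicts the maximality of $U$. Hence $U=Q$, and $A$ is good. ∎

This completes the proof of Theorems 1 and 2.

## 5. Complement: the general orbit theorem

The general theorem [ELN, Theorem 2.3] also allows strata that are finite-dimensional simplicial complexes. That case reduces to Lemma 5 as well. The following lemma is analogous to Dadarlat's fibrewise criterion for KK-equivalence over finite-dimensional spaces [Da].

**Lemma 6.** *An $R$-algebra $B$ over $[0,1]^d$ with good fibres is good.*

*Proof.* The fibres over the first coordinate are algebras over $[0,1]^{d-1}$ with good fibres. By induction it therefore suffices to treat $d=1$. Cones $C_0((0,1],E)$ are good by homotopy invariance, so suspensions of good algebras are good by (F1).

Let $\Omega=\{0,1\}^{\mathbb N}$, and let $\beta:\Omega\to[0,1]$ send a sequence to the number with that binary expansion. Let $D$ be the quotient of $C(\Omega,B)$ with primitive spectrum
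$$\{(\omega,P)\in\Omega\times\operatorname{Prim}B:\ \beta(\omega)=q(P)\}.$$
It is an algebra over $\Omega$ with fibres $B_{\beta(\omega)}$, so it is good by Lemma 5.

Let $D_n\subseteq D$ be the image of the functions that depend only on the first $n$ digits. The map $\beta$ takes the cylinder sets of length $n$ onto the closed dyadic intervals $L$ of length $2^{-n}$, so $D_n=\bigoplus_LB_L$. Thus $B=D_0\subseteq D_1\subseteq\cdots$, with dense union in $D$.

Let $J_n\subseteq B$ be the kernel of restriction to the endpoints of these intervals. It is the direct sum of the ideals belonging to the open intervals, so it is also an ideal of $D_n$. Both $B/J_n$ and $D_n/J_n$ are finite direct sums of fibres, and hence are good.

For $E=D_n$ or $E=D$, put
$$M(E)=\{f\in C_0((0,1],E):f(1)\in B\}.$$
The quotient of $M(D_n)$ by the cone $C_0((0,1],J_n)$ is an extension of $B/J_n$ by the suspension of $D_n/J_n$. So $M(D_n)$ is good by (F1), and $M(D)=\overline{\bigcup M(D_n)}$ is good by (F2). Finally, apply (F1) to
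$$0\to C_0((0,1),D)\to M(D)\to B\to0.\qquad∎$$

**Theorem 7.** *Let $R$ be exact, let $X$ be as in (F5), and let $A$ be an $R$-algebra with a continuous equivariant map $\varphi:\operatorname{Prim}A\to X$. Assume the following.*

1. *For every $x\in X$, the group $R_x$ satisfies BC for the subquotient $A_x$ with primitive spectrum $\varphi^{-1}(x)$.*
2. *Every nonempty closed subset of $X/R$ has a nonempty relatively open subset that embeds in some cube $[0,1]^d$.*

*Then $R$ satisfies BC for $A$.*

*Proof.* For open $U\subseteq X/R$, let $A(U)$ be the ideal belonging to the preimage of $U$ in $\operatorname{Prim}A$. As in Section 4, choose $U$ maximal with $A(U)$ good. If its complement is nonempty, choose a subset $Y$ of the complement as in condition 2.

Then $A(U\cup Y)/A(U)$ is an algebra over a cube. Each nonzero fibre is the subquotient of $A$ over a single orbit, so it is good by (F5), (F3) and condition 1. By Lemma 6 and (F1), $A(U\cup Y)$ is good. This contradicts maximality. ∎

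Theorem 7 contains [ELN, Theorem 2.3]. That theorem assumes that $\varphi$ is open and that $X/R$ has a transfinite open filtration whose Hausdorff strata are totally disconnected or finite-dimensional simplicial complexes. Such strata are separable, metrizable and finite-dimensional, so they embed in cubes by the Menger–Nöbeling theorem. The intersection of a nonempty closed set with the first stratum it meets is relatively open in that set, which gives condition 2. Thus $\varphi$ need not be open, and arbitrary finite-dimensional Hausdorff strata are allowed.

## References

Bibliographic details and statement numbers are taken from [ELN] or given from memory.

* [BCL] J. Brodzki, C. Cave, K. Li, *Exactness of locally compact groups*, Adv. Math. 312 (2017).
* [BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.
* [CE] J. Chabert, S. Echterhoff, *Permanence properties of the Baum–Connes conjecture*, Doc. Math. 6 (2001).
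* [CEN] J. Chabert, S. Echterhoff, R. Nest, *The Connes–Kasparov conjecture for almost connected groups and for linear p-adic groups*, Publ. Math. IHÉS 97 (2003).
* [CEO] J. Chabert, S. Echterhoff, H. Oyono-Oyono, *Going-down functors, the Künneth formula, and the Baum–Connes conjecture*, Geom. Funct. Anal. 14 (2004).
* [Da] M. Dadarlat, *Fiberwise KK-equivalence of continuous fields of C\*-algebras*, J. K-Theory 3 (2009).
* [Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
* [E] S. Echterhoff, *On induced covariant systems*, Proc. Amer. Math. Soc. 108 (1990).
* [EK] S. Echterhoff, H. Klüver, *A general Kirillov theory for locally compact nilpotent groups*, J. Lie Theory 22 (2012).
* [ELN] S. Echterhoff, K. Li, R. Nest, *The orbit method for the Baum–Connes conjecture for algebraic groups over local function fields*, arXiv, April 2017; J. Lie Theory 28 (2018). Numbering follows the arXiv source.
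* [G] J. Glimm, *Locally compact transformation groups*, Trans. Amer. Math. Soc. 101 (1961).
* [Hi] N. Higson, *Bivariant K-theory and the Novikov conjecture*, Geom. Funct. Anal. 10 (2000).
* [HK] N. Higson, G. Kasparov, *E-theory and KK-theory for groups which act properly and isometrically on Hilbert space*, Invent. Math. 144 (2001).
* [Ho] R. Howe, *The Fourier transform for nilpotent locally compact groups I*, Pacific J. Math. 73 (1977).
* [P] G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
* [Tu] J.-L. Tu, *La conjecture de Baum–Connes pour les feuilletages moyennables*, K-Theory 17 (1999).
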